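\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Cycles with consecutive even and odd lengths\\ in graphs with a long path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for some absolute constant $C$, every $(C\log\log k)$-connected graph with a sufficiently long path contains $k$ cycles of consecutive even lengths and, unless it is bipartite, $k$ cycles of consecutive odd lengths. If the graph has diameter at least $k^{C\log k}$, then an absolute constant connectivity is enough. In contrast, 2-connected graphs need minimum degree linear in $k$, however long their cycles are.
\end{abstract}

\section{Introduction}
Which graphs contain many cycles of consecutive even, or consecutive odd, lengths? The question grew out of the work of Bollob\'as \cite{B77} and Thomassen \cite{Th83} on cycle lengths modulo $k$, and the usual answer is a large degree. Bondy and Vince \cite{BV} found two cycles with lengths differing by one or two when the minimum degree is at least three. Verstra\"ete \cite{V00} showed that average degree linear in $k$ forces $k$ consecutive even lengths, and Ma \cite{Ma} proved the counterpart for odd lengths in non-bipartite 2-connected graphs. Sharp minimum degree conditions of this kind were obtained by Liu and Ma \cite{LiuMa}, by Gao, Huo, Liu and Ma \cite{GHLM}, and by Bai, Grzesik, Li and Prorok \cite{BGLP}, following Fan \cite{Fan}. See also Sudakov and Verstra\"ete \cite{SV} for graphs of large girth, and Liu and Montgomery \cite{LM} for long intervals of even lengths.

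A degree linear in $k$ is needed in general, since the $r$-connected graph $K_{r,n}$, $n\ge r$, has only $r-1$ cycle lengths. But this graph has no long path, and one may hope that a long path can take the place of a large degree. The closest earlier result that we know of is due to Lyngsie and Merker \cite{LyM}: for odd $k$, every large 3-connected \emph{cubic} graph has cycles of all lengths modulo $k$. Our main theorem allows arbitrary degrees and gives consecutive lengths of both parities.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every $k\ge4$ the following holds with some $L=L(k)$. Every $(C\log\log k)$-connected graph with a path of length $L$ contains $k$ cycles of consecutive even lengths and, if it is non-bipartite, $k$ cycles of consecutive odd lengths.
\end{thm}

\noindent Thus, once the circumference is large, the number of consecutive lengths is at least doubly exponential in the connectivity, whereas the degree conditions above guarantee only a linear number. In particular, a non-bipartite graph as in Theorem \ref{thm:main} has cycles of all lengths modulo $k$. Connectivity cannot be replaced by minimum degree here: see Proposition \ref{prop}.

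When there is a long \emph{shortest} path, the connectivity need not depend on $k$ at all. This is also the main step towards Theorem \ref{thm:main}.

\begin{thm}\label{thm:diam}
There is an absolute constant $C$ such that for every $k\ge4$, every $10^5$-connected graph of diameter at least $k^{C\log k}$ contains $k$ cycles of consecutive even lengths and, if it is non-bipartite, $k$ cycles of consecutive odd lengths.
\end{thm}

The difficulty in Theorem \ref{thm:main} is that a few vertices of huge degree may supply all the connectivity. The graph may then look like a long path whose $a$th vertex is joined to these vertices by paths of some uncontrolled length $\ell_a$. Theorem \ref{thm:diam}, in a form that survives the deletion of a few vertices, bounds $\ell_a$. A cycle that leaves the long path at its $a$th vertex picks up $\ell_a+a$ or $\ell_a-a$, according to its direction. Both sets of values may be sparse, but their difference set is dense. By Ruzsa's triangle inequality, a few more of the high degree vertices then suffice to replace the density of the available lengths by about its square root. This is the source of $\log\log k$.

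\medskip

Graphs are finite and simple, $|G|$ is the order of $G$, and logarithms are to base 2. An \emph{$(A,B)$-path} runs from $A$ to $B$ and has no other vertex in $A\cup B$; it may be a single vertex. For a subgraph $F$, an \emph{$F$-path} is a path with distinct ends in $F$ and with no other vertex and no edge in $F$. All implicit constants are absolute.

Section 2 contains the proofs of both theorems. Section 3 gives the 2-connected examples and some open problems. We do not optimize constants.

\section{The proof}
We use Menger's theorem in its augmenting form: if no set of fewer than $t$ vertices meets all $(A,B)$-paths, then there are $t$ disjoint $(A,B)$-paths, and their ends may be required to include those of any one given $(A,B)$-path. We also use Mader's theorem that average degree at least $4(t-1)$ forces a $t$-connected subgraph, and the Erd\H{o}s--Szekeres theorem that a sequence of $t^2$ distinct numbers has a monotone subsequence of length $t$ (see \cite{D}). Three further results are needed.

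\begin{lem}{\rm (Verstra\"ete \cite{V00})}\label{lem:AB}
Let $\Theta$ be a cycle with a chord and let $(A,B)$ be a nontrivial partition of $V(\Theta)$ that is not a bipartition of $\Theta$. For every $1\le\ell<|\Theta|$, some path of length $\ell$ in $\Theta$ has one end in $A$ and the other in $B$.
\end{lem}

\begin{lem}{\rm (a special case of \cite{GHLM})}\label{lem:two}
In a 2-connected bipartite graph of minimum degree at least 3, any two vertices are joined by two paths whose lengths differ by exactly 2.
\end{lem}

\begin{lem}{\rm (Lev \cite{Lev})}\label{lem:lev}
Let $S_1,\dots,S_t\subset[0,n]$ be sets of at least $m\ge3$ integers each, none contained in an arithmetic progression of difference greater than 1. If $t\ge2\lceil(n-1)/(m-2)\rceil$, then $S_1+\dots+S_t$ contains at least $t(m-1)$ consecutive integers.
\end{lem}

Fix $k\ge4$, and call a graph \emph{rich} if it satisfies the conclusion of Theorem \ref{thm:main}. \textbf{Throughout this section, $r\ge10^5$ and $G$ is an $r$-connected graph that is not rich.}

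\subsection{Cores and chains}
A \emph{bead} is a 3-connected bipartite subgraph of $G$. A \emph{core} is a 14-connected bipartite subgraph with at most $2k+1$ vertices.

A \emph{chain} on disjoint subgraphs $A_1,\dots,A_n$ is their union with disjoint paths $L_0,\dots,L_n$ of the following kind. For $0<i<n$, $L_i$ is an $(A_i,A_{i+1})$-path. The possibly trivial paths $L_0$ and $L_n$ start in $A_1$ and $A_n$, and their last vertices are the \emph{ends} of the chain. These paths have no other vertices in $\bigcup A_i$. An \emph{$n$-chain} is a chain on $n$ cores, and a $0$-chain is a path. A \emph{necklace} is defined in the same way, but with a cyclic order. (Similar necklaces are used in \cite{LyM}.) A \emph{run} between $x$ and $y$ is a union of $k$ paths from $x$ to $y$ of lengths $\ell,\ell+2,\dots,\ell+2k-2$, for some $\ell\ge2$.

\begin{lem}\label{lem:rich}
$G$ contains none of the following:
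\begin{enumerate}[(a)]
\item a bipartite necklace on at least $2k$ beads;
\item a necklace on at least $2k$ beads and an odd cycle disjoint from it;
\item three runs between the same vertices $x,y$, disjoint apart from $x$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G$ is non-bipartite and $F$ is a connected bipartite subgraph with $|F|\ge2$, then some $F$-path $R$ makes $F\cup R$ non-bipartite. Indeed, take an odd cycle. If it meets $F$ in at least two vertices, then one of the $F$-paths on it will do. Otherwise join it to $F$ by two disjoint paths and choose the appropriate arc.

In a necklace on at least $2k$ beads, one of the two ways round between any two vertices passes through at least $k-1$ whole beads. By Lemma \ref{lem:two}, the two vertices are joined by a run. In case (a), the necklace has $k$ consecutive even cycle lengths, and $R$ gives the odd ones. In case (b), two disjoint paths from the necklace to the odd cycle yield two paths of different parities, with the same ends, outside the necklace. So $G$ is rich in both cases.

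In case (c), let $F_1,F_2,F_3$ be the runs. The union of any two is 2-connected. If such a union is non-bipartite, then it has paths of both parities from $x$ to $y$, and the third run shows that $G$ is rich. Otherwise $F=F_1\cup F_2\cup F_3$ is bipartite and has $k$ consecutive even cycle lengths. If $G$ is non-bipartite, the ends of $R$ lie in $F_1\cup F_2$, say. Link them to $\{x,y\}$ by disjoint paths in $F_1\cup F_2$, and close up through $F_3$ to get $k$ consecutive odd lengths.
\end{proof}

The next lemma combines the arguments of \cite{V00,SV,Ma}. Put $d=1250$.

\begin{lem}\label{lem:core}
Every subgraph of $G$ of average degree at least $d$ contains a core.
\end{lem}

\begin{proof}
In the given subgraph take a bipartite subgraph $A$ of average degree at least $625$, and extend $A$ to a connected spanning bipartite subgraph $G'$ of $G$. If $G$ is non-bipartite, let $xy$ be an edge of $G$ inside a class of $G'$; otherwise let $x$ be any vertex. Let $T$ be a breadth first search tree of $G'$ with root $x$ and levels $V_0,V_1,\dots$. For some $i$, the graph $A[V_i\cup V_{i+1}]$ has average degree at least $312$, and so has a subgraph $A'$ of minimum degree at least $156$.

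Take a longest path $v_0\dots v_\ell$ in $A'$, and let $S$ be the set of last vertices obtainable by P\'osa rotations that fix $v_0$. Let $v_p$ be the first vertex with a neighbor in $S$. No rotation alters $v_0\dots v_p$, so $A'$ has a cycle with a chord, $\Theta$, on the set $\{v_p,\dots,v_\ell\}\supseteq S\cup N_{A'}(S)$. P\'osa's lemma \cite{P} says that $|S\cup N_{A'}(S)|\le3|S|$. Hence this last set spans a graph of average degree at least $52$, which has a 14-connected subgraph. If $|\Theta|\le 2k+1$, that subgraph is a core. So suppose that $|\Theta|\ge2k+2$.

Let $T'$ be the minimal subtree of $T$ containing $V(\Theta)\cap V_i$, let $z$ be its root, and put $F=\Theta\cup T'$. Then $F$ contains a run between $z$ and any $w\in V(F)-\{z\}$. If $w\in V_{i+1}$, go along $\Theta$ for $1,3,\dots,2k-1$ steps and climb to $z$. If $w\in V(T')$, let $Y$ be the set of vertices of $\Theta\cap V_i$ in the subtree of $w$. This is not all of $\Theta\cap V_i$, so by Lemma \ref{lem:AB} there are paths of lengths $2,4,\dots,2k$ in $\Theta$ from $Y$ to $V_i-Y$. Extend them in $T'$ to $w$ and $z$. Taking for $w$ a child of $z$ gives $k$ consecutive even cycle lengths.

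Suppose that $G$ is non-bipartite. To see that $G$ is rich, it suffices to find an $F$-path from $z$ whose union with $F$ is non-bipartite. Let $D$ be the odd cycle in $T+xy$. If $D$ meets $F-z$, climb from $z$ to $x$, cross $xy$, and climb from $y$ to the first vertex of $F-z$. Otherwise take two disjoint $(F,D)$-paths, one starting at $z$; this is possible because climbing from $z$ gives an $(F,D)$-path. Join them by the appropriate arc of $D$.
\end{proof}

\begin{lem}\label{lem:chain}
There is an integer $N=O(k^{13})$ such that $G$ has no $N$-chain.
\end{lem}

\begin{proof}
Put $t=2k+1$, $M=3t^6$, $w=80kM$ and $N=40Mw$. Suppose that $U$ is an $N$-chain, with $L_0$ and $L_N$ trivial. Its $i$th \emph{piece} consists of $A_i$ and the interior of $L_i$.

If some $U$-path joins two pieces more than $w$ apart, then it closes the cores between them into a necklace on at least $w$ cores. In this case we replace $U$ by that necklace, which is non-bipartite by Lemma \ref{lem:rich}(a). Every $U$-path then joins pieces at cyclic distance at most $2k$: otherwise it would create two necklaces on at least $2k$ cores, one of them bipartite.

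In either case we can split $U$ into $40M$ \emph{zones} of consecutive pieces, in linear or cyclic order, so that the ends of each $U$-path lie in the same or adjacent zones. Each zone is connected and contains a core. A \emph{bridge} is a component of $G-V(U)$ with its edges to $U$, or an edge outside $U$ with both ends in $U$. The attachments of a bridge lie in two consecutive zones. For an interval $I$ of zones, let $G_I$ consist of the part of $U$ in $I$ and the bridges that attach only there. Disjoint intervals give disjoint graphs.

Call $I$ \emph{open} if $G_I$ has two disjoint paths from the first zone of $I$ to the last. A path of $G$ that crosses $I$ contains such a path, so if $I$ is not open, a single vertex blocks all crossings of $I$. Take four intervals of $m=9M+2$ zones, each preceded and followed by a zone in none of them. As $G$ is 3-connected, at least three are open. We show that $G_I$ contains a necklace on $t$ beads whenever $I$ is open. Two disjoint necklaces of this kind contradict Lemma \ref{lem:rich}(a) or (b).

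Let $U_1,\dots,U_m$ be the zones of $I$. Choose disjoint $(U_1,U_m)$-paths $P_1,P_2$ in $G_I$ of least total length. Both meet every $U_j$. Join them inside $U_1$ and $U_m$ to form a cycle $Z$. Split $U_2,\dots,U_{m-1}$ into $M$ intervals of nine zones. Let $I'$ be one of these, and let $A$ be a core in its middle zone.

First, $A$ has a vertex outside $P_1\cup P_2$. Otherwise the first vertex of $A$ on each $P_i$ has at least $13$ neighbors on the other path, since by minimality no edge of $A$ is a chord of $P_i$. Leaving each path at this vertex for its last such neighbor would give a shorter pair. Also by minimality, a vertex of $A$ outside $P_1\cup P_2$ has at most three $A$-neighbors on each $P_i$. So $A-V(Z)$ has minimum degree at least $8$, and contains a bead $A'$.

Next, $G_{I'}$ contains three disjoint $(A',P_1\cup P_2)$-paths. Suppose instead that a set $S$ with $|S|\le2$ meets all such paths. There is an $(A',P_1\cup P_2)$-path in $G-S$, and it must leave $G_{I'}$. Before doing so it meets four zones other than the middle one, and one of them avoids $S$. Inside that zone we can continue to $P_1$, a contradiction.

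We now have $M$ beads, each with three legs to $Z$, all disjoint. Order $V(Z)$ linearly, and let $a_i<b_i<c_i$ be the feet of the $i$th bead. If $t$ of the intervals $[a_i,b_i]$, or $t$ of the intervals $[b_i,c_i]$, are disjoint, then replacing them by detours through the beads gives the necklace. Otherwise, piercing first the intervals $[a_i,b_i]$ and then the intervals $[b_i,c_i]$, we find points $p,p'$ such that $a_i<p<b_i<p'<c_i$ for at least $t^4$ beads. By two applications of the Erd\H{o}s--Szekeres theorem, there are $t$ beads along which all three sequences are monotone. Two of the sequences have the same direction; say $a_1<\dots<a_t<b_1<\dots<b_t$, the other cases being identical. Since $t$ is odd, the route $a_1,b_1,b_2,a_2,a_3,\dots,a_t,b_t$, continued round $Z$ to $a_1$, gives the necklace.
\end{proof}

We fix this $N$. The next lemma is a variant of a lemma of \cite{LyM} on chords of a path.

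\begin{lem}\label{lem:ears}
For every $s$ there is $c(s)$, depending only on $s$, with the following property. Let $P$ be a path in $G$ and let $J_1,\dots,J_M$ be disjoint subgraphs. Suppose that each $J_i$ meets $P$ in at least 2 and at most $s$ vertices, any two of which are the ends of a chain in $J_i$ on at least one core. Then $M<N^{c(s)}$.
\end{lem}

\begin{proof}
The \emph{span} of a set of vertices of a path is the least subpath containing it. Among any $(2n)^s$ disjoint nonempty sets of at most $s$ vertices of a path, there are $n$ whose intersections with some subpath are nonempty and have disjoint spans. Indeed, if no $n$ spans are disjoint, then some vertex lies in $2(2n)^{s-1}$ of the spans. All but one of these sets have vertices on both sides of it, and we apply induction on $s$ to one side.

Suppose that $M\ge N^{c(s)}$ with $c(s)$ large. If $N$ of the sets $V(J_i\cap P)$ have disjoint spans, we get an $N$-chain by following $P$. Otherwise at least $M/N-1$ of them have vertices on both sides of some vertex of $P$. Apply the previous paragraph to each side in turn, and then the Erd\H{o}s--Szekeres theorem. This gives two disjoint subpaths and $N$ of the $J_i$ that have disjoint spans on each, in the same or in reverse order. Passing alternately along the two subpaths gives an $N$-chain, contrary to Lemma \ref{lem:chain}.
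\end{proof}

\subsection{Every vertex is close to a core}
Let $\Delta_j$ be the largest diameter of $G-W$ over all sets $W$ with $|W|\le j$.

Fix a set $W$ with $|W|\le r/2$. Let $\M$ be a maximal family of disjoint cores in $G-W$, and let $K$ be the union of their vertex sets. Call a vertex of $G-W-K$ a \emph{leaf} if it has at least $r/4$ neighbors in $K$. By Lemma \ref{lem:core}, the vertices of $G-W-K$ can be ordered so that each has fewer than $d$ earlier neighbors. Every non-leaf then has at least $r/4-d\ge10d$ later neighbors. By Hall's theorem, we can assign to each non-leaf ten later neighbors as its \emph{children}, with no vertex assigned twice. This defines a rooted forest $F$ on $V(G)-W-K$.

For a vertex set $B$, a \emph{$B$-ear} is a core $A$ together with two disjoint, possibly trivial, $(A,B)$-paths. Any two of its vertices in $B$ are the ends of a 1-chain in it. A \emph{stalk} at $a\in B$ is either the single vertex $a$, if $a\in K$, or a path in $F$ from $a$ to a leaf that has at least $r/8$ neighbors in $K-B$, this path meeting $B$ only in $a$.

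\begin{lem}\label{lem:fans}
Let $h\ge1$ and $2\le q\le r/16$ be integers, and put
\[H=(h+2)(\Delta_q+2)+2k+1.\]
Let $X,B$ be disjoint vertex sets with $|B|\ge2$, such that each core of $\M$ is contained in $X$ or disjoint from $X$. Let $R_1,\dots,R_m$ be disjoint stalks in $G-X$ of length at most $h$, at vertices $a_1,\dots,a_m\in B$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $G-X$ contains a $B$-ear of order at most $3H$. One of its two paths ends at some $a_i$, and each vertex of its core is in $K$ or is the last vertex of a stalk $R_j$.
\item There are disjoint connected subgraphs $E_i$ of $G-X$ with $V(E_i)\cap B=\{a_i\}$, such that each $a_i$ is joined to $q$ distinct vertices of $X$ by paths of length at most $H$ whose other vertices lie in $E_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (i) fails. If $R_i$ ends at a leaf with at least $r/16$ neighbors in $X$, put $E_i=R_i$. Each remaining leaf that ends a stalk has at least $r/16\ge d$ neighbors in $K-X-B$. The bipartite graph formed by these edges contains no core, since a core and two of the stalks would satisfy (i). By Lemma \ref{lem:core}, Hall's condition holds, so we can extend these stalks by one edge each to distinct vertices of $K-X-B$.

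Each remaining $R_i$ now ends in a core $A_i\in\M$ that avoids $X$. As (i) fails, these cores are distinct, and $A_i$ has no vertex in $B-\{a_i\}$. Start with $E_i=R_i\cup A_i$. We enlarge these graphs one at a time, keeping them disjoint, and keeping each vertex of $E_i$ within distance less than $H$ from $a_i$ in $E_i$.

Suppose that a set $X_i\subset X$ of fewer than $q$ vertices has been found for $a_i$. Put
\[Z=\Big(X\cup B\cup\bigcup_{j\ne i}V(E_j)\Big)-\{a_i\}.\]
For each vertex $v$ of $R_i$, take a path of length at most $\Delta_q$ from $A_i-v$ to $Z-X_i$ in $G-X_i-v$. In the union of these paths with $R_i$ and $A_i$, no single vertex separates $A_i$ from $Z\cup\{a_i\}$. So this union contains two disjoint $(A_i,Z\cup\{a_i\})$-paths, one ending at $a_i$. Together with $A_i$ they have at most $H$ vertices. If the second path ended in $B$, or in some $E_j$, where it could be continued to $a_j$, then (i) would hold. Hence it ends at a new vertex $x\in X-X_i$. Add both paths, except for $x$, to $E_i$, and add $x$ to $X_i$. Repeating this gives (ii).
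\end{proof}

\begin{lem}\label{lem:height}
Let $h=\lceil c_1kN\log(k\Delta_2)\rceil$, where $c_1$ is a large absolute constant. Every vertex of $F$ has a leaf fewer than $h$ steps below it. In particular, every vertex of $G-W$ is within distance $h$ of a core in $G-W$.
\end{lem}

\begin{proof}
Suppose not. Choose a vertex $u_0$ for which this fails, although it holds for all proper descendants of $u_0$. Let $T$ be the tree formed by the descendants of $u_0$ down to depth $2h$, and write $T(u)$ for its subtree with root $u$. No vertex of depth less than $h$ is a leaf. Let $H$ be as in Lemma \ref{lem:fans} with $q=2$, and put $s=\lfloor h/N\rfloor-2$.

For $j=0,\dots,N$ we construct a $j$-chain of order at most $1+j(3H+4h)$. It will have an end $u\in V(T)$ of depth at most $j(s+2)$, which lies in none of its cores and is its only vertex in $T(u)$. For $j=N$ this contradicts Lemma \ref{lem:chain}. Start with $u=u_0$, and suppose that the chain has been found for some $j<N$.

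Let $X$ consist of the vertices of the chain other than $u$, and of all cores of $\M$ that meet the chain. From now on, measure depth from $u$. Choose a complete binary tree of depth $s$ in $T(u)$ with root $u$, and let $a_1,\dots,a_{2^s}$ be its bottom vertices. Select one child of each $a_i$, and obtain $B$ from $V(T(u))$ by deleting the subtrees of the selected children. The path from $a_i$ through its selected child to a nearest leaf is a stalk of length at most $h$. Apply Lemma \ref{lem:fans} with $q=2$.

Suppose that (i) holds. The core of the ear avoids $B$; let $a=a_i$ and $b$ be the two vertices of the ear in $B$. If $b$ is an ancestor of $a$, extend the chain down to $b$, through the ear to $a$, and on to an unselected child $u'$ of $a$. Otherwise extend it down to $a$ and through the ear to $b$, and continue as follows. If $b$ has depth at most $s$, descend within $B$ to a vertex $u'$ of depth $s+1$. If $b$ has depth at least $s+1$, climb to depth $s+1$ and step to a child $u'$ not yet visited. In each case $T(u')\subset B$, and the new chain meets $T(u')$ only in $u'$, as required.

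Suppose that (ii) holds. Color each $a_i$ by its two vertices of $X$ and the lengths of the paths to them. There are at most $M$ colors, where $M=(7(2k+1)NH^2)^2$. Since $\log M=O(\log(k\Delta_2)+\log c_1)$, we have $s\ge2k\log(12M)$ if $c_1$ is large. Take a color $(x,y,\ell,\ell')$ used on at least a $1/M$ fraction of the $a_i$. At least three of the subtrees of the binary tree rooted at depth $\lceil\log(6M)\rceil$ have this color on at least a $1/(2M)$ fraction of their bottom vertices.

Consider one such subtree, and call a level \emph{branching} if it has a vertex with this color below both of its children. With $t$ branching levels there are at most $2^t$ vertices of this color, so all but at most $\log(2M)$ levels are branching. Hence there are $k$ consecutive branching levels. A branching level at height $t$ above the bottom gives two vertices $a_i,a_{i'}$ of this color at distance $2t$ in the tree. Going from $x$ through $E_i$, the tree and $E_{i'}$ to $y$, we get a path of length $\ell+\ell'+2t$. So each of the three subtrees gives a run between $x$ and $y$, contrary to Lemma \ref{lem:rich}(c).
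\end{proof}

\subsection{The diameter}
Theorem \ref{thm:diam} follows from the next lemma with $r=10^5$.

\begin{lem}\label{lem:diam}
$\Delta_{\lfloor r/2\rfloor}\le k^{O(\log k)}$.
\end{lem}

\begin{proof}
Let $|W|\le r/2$. We work in the 8-connected graph $G'=G-W$. Put $u=h+2k$, with $h$ as in Lemma \ref{lem:height}, so that every ball of radius $u$ contains a core. Call a 2-connected subgraph \emph{$w$-good} if any two of its vertices are the ends of a chain in it on at least $w$ cores. A core is 1-good. A necklace on six $w$-good graphs is $2w$-good, since one of the ways round between two vertices passes through at least two of the six. Define
\[\sigma=2N^{c(2)}+(2k+1)N,\quad M=7\sigma^6,\quad D_0=u,\quad D_{i+1}=6N(D_i+2uM),\]
where $c(2)$ is taken to be an integer.

\medskip
\noindent{\bf Claim.} \emph{If a proper subset $\Gamma$ of $V(G')$ contains the ball of radius $D_i$ about a vertex $v$, then $G'[\Gamma]$ has a $2^i$-good subgraph.}
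\medskip

The case $i=0$ is clear. Assume the claim for $i$, and suppose that $\Gamma$ contains the ball of radius $D_{i+1}=N\lambda$ about $v$, where $\lambda=6(D_i+2uM)$. For $0\le\rho\le N\lambda$, let $O_\rho$ be the set of vertices that can reach $V(G')-\Gamma$ using only vertices at distance at least $\rho$ from $v$. These sets decrease with $\rho$ and contain $V(G')-\Gamma$. A vertex of $O_\rho$ with a neighbor outside $O_\rho$ is at distance exactly $\rho$ from $v$.

Take the largest $j\le N$ for which there is a $j$-chain from $v$ to a vertex $z$ at distance $j\lambda$ from $v$, such that $z$ is in none of its cores and is its only vertex in $O_{j\lambda}$. The single vertex $v$ works for $j=0$, and $j<N$ by Lemma \ref{lem:chain}. Put $\rho=j\lambda$ and $Y=O_{\rho+\lambda}$, and let $U\subset\Gamma$ be the vertex set of the chain without $z$.

Let $Q$ be a $(z,Y)$-path in $O_\rho$. Choose $q_1,\dots,q_M$ on $Q$ whose distances from $v$ lie in $[\rho+\lambda/3,\rho+2\lambda/3]$ and differ pairwise by more than $2u$. The balls $B_t$ of radius $u$ about the $q_t$ are disjoint and lie in $O_\rho-Y-\{z\}$. Choose a core $A_t$ in $B_t$.

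There is an $(A_t,Y\cup\{z\})$-path ending at $z$ in $B_t\cup Q$. So if $G'-U$ had two disjoint $(A_t,Y\cup\{z\})$-paths, we could take one to end at $z$ and extend the chain through $A_t$ to $Y$, contrary to the choice of $j$. Hence a single vertex $c_t$ separates $A_t$ from $Y\cup\{z\}$ in $G'-U$. We have $c_t\in B_t$, since otherwise $B_t$ and one half of $Q$ would avoid it.

Let $\Gamma_t$ be the component of $G'-U-c_t$ containing $A_t-c_t$. It avoids $Y$ and $Q$, so it lies in $\Gamma$ and also avoids $B_{t'}$ for every $t'\ne t$. The $\Gamma_t$ are disjoint. Indeed, $c_{t'}\notin\Gamma_t$, so if $\Gamma_t$ met $\Gamma_{t'}$ it would be contained in $\Gamma_{t'}$, which avoids $B_t$.

All neighbors of $\Gamma_t$ lie in $U\cup\{c_t\}$, and by connectivity at least seven lie in $U$. Since $U$ avoids $O_\rho$, its distance from $q_t$ is at least $\lambda/3$. Thus $\Gamma_t$ has a vertex at distance exactly $\lambda/6$ from $q_t$. The ball of radius $D_i$ about that vertex avoids $U\cup\{c_t\}$, and so lies in $\Gamma_t$. By induction, $\Gamma_t$ contains a $2^i$-good subgraph $J_t$. Take eight disjoint paths from $J_t$ to $U\cup\{c_t\}$. Seven of them end in $U$; call these ends the \emph{feet} of $J_t$.

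Let $P$ be a path from $v$ to $z$ in the chain. Take a maximal family of the $J_t$ for which we can choose pairwise disjoint pairs of feet on $P$. By Lemma \ref{lem:ears}, the family has fewer than $N^{c(2)}$ members. Let $S$ consist of the chosen feet and the vertices of the cores of the chain, so that $|S|\le\sigma$. Each $J_t$ outside the family has at least six feet in $S$. Hence six of the $J_t$ have six feet in common. Using these as links, we obtain a necklace on six $2^i$-good graphs inside $\Gamma$. This proves the claim.

By Lemma \ref{lem:chain}, there is no $N$-good subgraph. So the diameter of $G'$ is at most $D_i\le(18NM)^iu$, where $i=\lceil\log N\rceil$. As $N$ and $M$ are polynomial in $k$ and $W$ was arbitrary,
\[\Delta_2\le\Delta_{\lfloor r/2\rfloor}\le k^{O(\log k)}\log(k\Delta_2).\]
This first bounds $\Delta_2$, and then $\Delta_{\lfloor r/2\rfloor}$, by $k^{O(\log k)}$.
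\end{proof}

\subsection{Long paths}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r=\lceil C\log\log k\rceil$, and suppose that $G$ has a path $P$ of length $L$. Take $\M$, $K$ and $F$ as above for $W=\emptyset$. Let $h$ be as in Lemma \ref{lem:height}, let $q=\lfloor r/16\rfloor$, and let $H$ be as in Lemma \ref{lem:fans}. Put
\[n=\max(H,12000),\qquad j=\lceil\log\log n\rceil,\qquad J=450j.\]
By Lemma \ref{lem:diam}, $k\le n\le k^{O(\log k)}$, with an implicit constant independent of $C$. So $J=O(\log\log k)$, and we can choose $C$ so that $q\ge8J+6000$.

\medskip
{\bf Step 1: Private paths to a bounded set.}
Take a maximal family of disjoint $V(P)$-ears of order at most $3H$. Let $X$ consist of these ears and all cores of $\M$ that meet them. By Lemma \ref{lem:ears}, $|X|$ is bounded in terms of $k$. Put $B=V(P)-X$. By maximality, $G-X$ contains no $B$-ear of order at most $3H$.

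We find stalks at most vertices $a\in B$. If $a$ is in $K$ or is a leaf, take the trivial path at $a$. Otherwise consider, for each of the ten children of $a$, a path from $a$ through this child to a nearest leaf below it. These paths have length at most $h$ by Lemma \ref{lem:height}. If possible, choose one that has no vertex in $V(P)\cup X$ other than $a$. A vertex of $F$ has at most one nearest proper ancestor in $V(P)\cup X$. It follows that the chosen paths are disjoint, and that the choice fails for at most $(|P|+|X|)/10$ vertices $a$.

A chosen path is a stalk unless it ends in the set $\Lambda$ of leaves outside $X$ that have more than $r/8$ neighbors in $K\cap B$. The bipartite graph between $\Lambda$ and $K\cap B$ contains no core, since such a core would be a $B$-ear. By Lemma \ref{lem:core}, $|\Lambda|r/8\le d(|\Lambda|+|B|)/2$, and so $|\Lambda|\le|P|/10$.

For large $L$ we therefore have disjoint stalks at three quarters of the vertices of $P$. Call these vertices \emph{good}. Outcome (i) of Lemma \ref{lem:fans} is impossible, so (ii) holds.

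\medskip
{\bf Step 2: Identical windows.}
Cut $P$ into subpaths of $n$ vertices, discarding a remainder. For large $L$, at least a fifth of them avoid $X$ and have at least $2n/3$ good vertices. Call these \emph{windows}, and number the vertices of each by $1,\dots,n$. The \emph{type} of a window records:
\begin{itemize}
\item the set $A\subset[1,n]$ of its good positions;
\item for each $a\in A$, the set $X_a$ of $q$ vertices of $X$ given by (ii);
\item the lengths $\ell(a,x)\in[1,n]$ of the paths from $a$ to the vertices $x\in X_a$.
\end{itemize}
The number of types is bounded in terms of $k$. So for large $L$ we have as many windows of one type as we wish. We regard the graphs $E_i$ at the good vertices of a window as part of that window. Distinct windows are disjoint and avoid $X$.

Call the vertices of $\bigcup X_a$ \emph{hubs}. Any two hubs can be joined through any window; we call such a path a \emph{connector}. Let $a^-$ and $a^+$ be the least and greatest elements of $A$, and put $A'=A-\{a^-,a^+\}$. Then $|A'|>n/2$, so $b,b+1\in A'$ for some $b$. If $a\in A'$ and $x\in X_a$, then each window contains a path to $x$
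\begin{equation}\label{eq:half}
\begin{aligned}
&\text{from any } u\in X_{a^-}-\{x\},\text{ of length }\ \ell(a^-,u)-a^-+\ell(a,x)+a,\\
&\text{from any } v\in X_{a^+}-\{x\},\text{ of length }\ \ell(a^+,v)+a^++\ell(a,x)-a.
\end{aligned}
\end{equation}
From now on every connector and every use of \eqref{eq:half} has a window of its own. We say that a subgraph with two terminal hubs \emph{realizes} a set $S$ of integers if, for some constant $c$, it has a path of length $c+2s$ between its terminals for each $s\in S$. If disjoint subgraphs realize $S$ and $S'$, then joining them by a connector realizes $S+S'$.

\medskip
{\bf Step 3: Two kinds of gadget.}
A \emph{switch} uses six distinct hubs $u_1,u_2\in X_{a^-}$, $v_1,v_2\in X_{a^+}$, $x\in X_b$ and $y\in X_{b+1}$, and a connector between $u_2$ and $v_1$. Consider the two routes
\[u_1,\,x,\,u_2,\,v_1,\,y,\,v_2\qquad\text{and}\qquad u_1,\,x,\,v_1,\,u_2,\,y,\,v_2,\]
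in which the other four steps are given by \eqref{eq:half}. The terms $\pm a$ contribute $2b-2(b+1)=-2$ to the first route and $0$ to the second, and all other terms agree. So a switch realizes $\{0,1\}$.

Reserve distinct hubs for $450$ switches, together with $2J$ further hubs in each of $X_{a^-}$ and $X_{a^+}$, and two more hubs $x_0,y_0$. This uses at most $q/2$ hubs. Color the others uniformly and independently with $2J$ colors. For $a\in A'$, a given color is missing from $X_a$ with probability at most $e^{-q/(4J)}\le1/4$. By Markov's inequality, it appears in $X_a$ for at least half of all $a\in A'$ with probability at least $1/2$. Fix a coloring in which $J$ colors have this property.

For one such color, let $A''\subset A'$ be the set of positions $a$ for which it appears in $X_a$. Choose $x_a\in X_a$ of this color for each $a\in A''$, and put
\[U^+=\{\ell(a,x_a)+a:a\in A''\},\qquad U^-=\{\ell(a,x_a)-a:a\in A''\}.\]
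Go by \eqref{eq:half} from a reserved hub of $X_{a^-}$ to $x_a$, and return through a second window to another reserved hub of $X_{a^-}$. As $a$ varies, this realizes $U^+$. Using $X_{a^+}$ instead realizes $U^-$. So each of the $J$ colors gives a gadget that realizes either $U^+$ or $U^-$, as we choose. The gadgets for different colors and the switches are pairwise disjoint. Each of $U^+$ and $U^-$ lies in an interval of $2n$ integers, and
\[|U^+-U^-|\ge|A''|\ge n/4,\]
because the difference set contains $2a$ for every $a\in A''$.

\medskip
{\bf Step 4: Adding up.}
Ruzsa's triangle inequality \cite{R78} gives, for every finite set $S$ of integers,
\[|S|\,|U^+-U^-|\le|S+U^+|\,|S+U^-|.\]
(Write each difference as $u^+-u^-$ in one fixed way, and map $(s,u^+-u^-)$ injectively to $(s+u^+,s+u^-)$.) Suppose that $S$ consists of $\delta n$ integers from an interval of $n$ integers. Then one of $S+U^+$ and $S+U^-$ has at least $\sqrt\delta\,n/2$ elements. It lies in an interval of $3n$ integers, so at least $\delta'n$ of its elements lie in an interval of $n$ integers, where $\delta'=\sqrt\delta/6$. Note that $36\delta'=\sqrt{36\delta}$.

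Start with $S=\{0\}$ and use $j$ colors in succession. We realize a subset of an interval of $n$ integers whose density $\delta$ satisfies
\[36\delta\ge n^{-2^{-j}}\ge\tfrac12.\]
After adding a switch and translating, we realize a set of at least $n/72$ integers in $[0,n]$, two of which are consecutive. We have enough colors and switches to do this $450$ times disjointly.

Divide the resulting subgraphs into three groups of $150$. Since $n\ge12000$, Lemma \ref{lem:lev} shows that the sum of the sets in each group contains at least $n\ge k$ consecutive integers. Join the members of each group in series by connectors, starting at $x_0$ and ending at $y_0$. This gives three runs between $x_0$ and $y_0$ that are otherwise disjoint, contrary to Lemma \ref{lem:rich}(c). The proof of Theorem \ref{thm:main} is complete.
\end{proof}

\section{Concluding remarks}
We have not been able to replace $C\log\log k$ in Theorem \ref{thm:main} by an absolute constant. We conjecture that this is possible, and even that 3-connectivity suffices. Step 4 alone is unlikely to achieve it: Haight \cite{H} constructed sets of residues whose difference set is everything, although a sum of any fixed number of copies misses many consecutive residues (see also Ruzsa \cite{R16}). A natural intermediate problem is whether the diameter in Theorem \ref{thm:diam} can be taken linear in $k$. It would also be interesting to know whether the even and odd lengths in Theorem \ref{thm:main} can be found in the same interval.

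We finish by showing that a long cycle does not help in 2-connected graphs, where the linear degree bounds of \cite{V00,Ma} remain best possible up to a constant factor. The idea of hanging trees of prescribed depths from a path is due to Narins, Pokrovskiy and Szab\'o \cite{NPS}; it was combined with sum-difference constructions in \cite{DKMMZ}.

\begin{prop}\label{prop}
For every $\delta\ge3$ there are 2-connected graphs of minimum degree at least $\delta$ and arbitrarily large circumference that have neither $300\delta$ consecutive even nor $300\delta$ consecutive odd cycle lengths.
\end{prop}

\begin{proof}
Put $w=16\delta$, $m=8w$ and $S=\{0,w,3w\}\subset\mathbb Z_m$. For every integer $a$ there is $g_a\in S$ such that $2a-g_a$ is at cyclic distance at least $w/4$ from $S$. Otherwise the cyclic sequence $(2w,w,5w)$ of gaps of $2a-S$ would agree, up to a rotation and errors less than $w/2$, with the sequence $(w,2w,5w)$ of gaps of $S$. Choose $t_a\in[1,m/2]$ such that $2t_a+a$ is congruent to $g_a$ or $g_a+1$ modulo $m$.

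A \emph{spoke of depth $t$} consists of two complete $\delta$-ary trees of depth $t$, with each pair of corresponding leaves placed in its own copy of $K_{\delta+1}$. Every path between its two roots has length in $[2t+1,2t+\delta]$. Take a long path on the vertices $1,\dots,n$ and a new vertex $x$, and add for each $a$ a spoke of depth $t_a$ with roots $a$ and $x$. The graph is 2-connected, has minimum degree at least $\delta$, and has a cycle of length greater than $n$.

A cycle inside one spoke has length less than $3m$. Any other cycle passes through exactly two spokes, say at $a<b$. Its length is congruent to $g_b-(2a-g_a)+\varepsilon$ modulo $m$ for some $\varepsilon\in[2,2\delta+2]$, and so it is not congruent to $0$ or $1$. Hence there are at most $2m=256\delta$ consecutive cycle lengths of either parity.
\end{proof}

\end{document}
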